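\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\q}{\mathfrak q}
\newcommand{\CL}{\mathrm{CL}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Curves over local fields and the chain lemma]
{Curves over local fields\\ and the chain lemma for symbol algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The chain lemma asserts that two presentations of a symbol algebra
can be joined by changing one slot at a time. In prime degree
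$p\geq5$ it is known over global fields and open in general. We prove
it for function fields of curves over $\ell$-adic fields and higher
local fields, in every squarefree degree prime to the residue
characteristic. The number of steps is bounded independently of the
degree and of the curve, and fifteen steps suffice for $\ell$-adic
curves. We also show that no bound independent of the degree can hold
over arbitrary fields.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Merkurjev and Suslin \cite{MS}, symbol algebras
generate the $n$-torsion of the Brauer group of any field containing
a primitive $n$-th root of unity. One algebra usually has many
presentations as a symbol, and it is still not understood how these
are related. The \textit{chain lemma} is the assertion that any two of
them can be joined by a sequence of presentations in which neighbors
have a slot in common.

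For quaternion algebras this is the classical common slot theorem
\cite[Chapter III]{Lam}. Rost \cite{Rost} proved the chain lemma in
degree $3$, where an example of Tignol shows that longer chains are
needed. Rost also proved a version for all primes which allows field
extensions of degree prime to $p$, and which enters the proof of the
Bloch-Kato conjecture; see \cite{HW}. Without such extensions, the
problem is open in every prime degree $p\geq5$. Chapman \cite{Chapman}
gave sufficient conditions for the existence of a chain in degree $5$.
Over global fields, Tate's work \cite{Tate} yields chains of length
four for every $p$; see \cite[Lemma 7.6.11]{GS} and \cite{Palaisti}.

After global fields, the best understood fields of arithmetic interest
are the function fields of $\ell$-adic curves. Saltman \cite{Saltman}
proved that their division algebras of prime degree $p\neq\ell$ are
cyclic, and the patching method of Harbater, Hartmann and Krashen
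\cite{HH,HHK1,HHK2} gives local-global principles for their Brauer
groups. Tate's argument, however, depends on a Hasse principle for
simultaneous norm equations, and Hasse principles for torsors under
tori can fail for curves over complete fields \cite{CPS}. In this
article we prove the chain lemma for these fields by another method.

Let us fix the terminology. Let $F$ be a field with a primitive $n$-th
root of unity $\zeta$. For $a,b\in F^*$, the \textit{symbol algebra} of
degree $n$ is generated over $F$ by $A$ and $B$ with relations
$$A^n=a,\qquad B^n=b,\qquad AB=\zeta BA.$$
Its class in $\Br(F)$ is written $(a,b)$. A \textit{move} replaces one
entry of the pair $a,b$ without changing the class $(a,b)$. On the
generators, a move is a substitution $B\mapsto f(A)B$ or
$A\mapsto g(B)A$, with $f(A)\in F[A]^*$ and $g(B)\in F[B]^*$.

We call a field \textit{$0$-local} if it is finite or algebraically
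closed. For $r\geq1$, a field is \textit{$r$-local} if it is complete
for a discrete valuation with $(r-1)$-local residue field. The
$0$-local field at the bottom of this tower is the \textit{last
residue field}. A finite extension of an $r$-local field is $r$-local.

We prove the following.

\begin{thm}\label{thm:main}
Let $n$ be squarefree, and let $K$ be an $r$-local field such that $n$
is invertible in the last residue field. Let $F$ be either
\begin{enumerate}
\item[1.] the function field of a curve over $K$, or
\item[2.] the fraction field of $T[[X]]$, where $r\geq1$ and $T$ is the
valuation ring of $K$.
\end{enumerate}
Assume that $F$ contains a primitive $n$-th root of unity. If
$(a,b)=(c,d)$ in $\Br(F)$, then the pair $a,b$ can be transformed into
the pair $c,d$ by at most $10r+5$ moves.
\end{thm}

Thus fifteen moves suffice over finite extensions of $\Q_\ell(X)$,
$\F_q((t))(X)$ and $\C((t))(X)$, and over $\F_q((t,X))$ and
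$\C((t,X))$, whenever $n$ satisfies the hypotheses. To our knowledge
the existence of a chain of any length is new for these fields when
$n$ is a prime $p\geq5$.

We do not settle the chain lemma over arbitrary fields. We do show, in
Proposition \ref{prop:lower}, that in degree $p$ at least $p+1$ moves
are needed in general. A bound independent of $p$, as in Tate's theorem
or in Theorem \ref{thm:main}, is therefore a special property of the
field.

The proof of Theorem \ref{thm:main} is an induction on $r$. The
induction hypothesis gives a chain along each component of the closed
fiber of a model of $F$. The difficulty is that the chains along two
components need not agree where the components cross. At such a point
both chains become polygons in a vector space over $\F_p$. We show that
one polygon can be deformed into the other by operations called
\textit{bendings}, by analogy with \cite{KM}. This step is a version,
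with control of lengths, of Steinberg's presentation of $\SL_2(\F_p)$
\cite[\S6]{Steinberg}. We then realize the bendings over the local ring
of the crossing by substitutions $b\mapsto b(1+a)$, which are the
cluster transformations of \cite{FG}.

\section{Symbol algebras}

\subsection{Presentations and paths}\label{subsec:paths}

Let $E$ be a field with a primitive $n$-th root of unity $\zeta$. The
following facts are standard; see \cite{GS}.

\begin{prop}\label{prop:symbols}
Let $x,y\in E^*$.
\begin{enumerate}
\item[1.] The symbol $(x,y)$ is bimultiplicative and skew-symmetric, and
depends only on the classes of $x$ and $y$ modulo $E^{*n}$.
\item[2.] $(x,-x)=0$, and $(x,1-x)=0$ if $x\neq1$.
\item[3.] $(x,y)=0$ if and only if $y$ is a norm from $E[X]/(X^n-x)$.
\item[4.] If $p$ divides $n$, then $\frac np(x,y)$ is the symbol of $x,y$
of degree $p$ attached to $\zeta^{n/p}$.
\end{enumerate}
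\qed
\end{prop}

We put $H(E)=E^*/E^{*n}$ and write this group additively. An element of
$E^*$ and its class are denoted by the same letter, except that the
class of the field element $1+z$ is written $\{1+z\}$.

Let $\alpha\in\Br(E)$. An \textit{$\alpha$-path of length $m$} is a
sequence $x_0,\dots,x_m$ in $H(E)$ such that
$$(x_i,x_{i+1})=(-1)^i\alpha\qquad(0\leq i<m).$$
Paths of even length can be reversed and concatenated.

Suppose that $\alpha=(a,b)=(c,d)$. An $\alpha$-path of even length $m$
from $a$ to $c$ gives a sequence of $m+1$ moves, namely
$$(a,b)=(a,x_1)=(x_2,x_1)=(x_2,x_3)=\dots=(c,x_{m-1})=(c,d).$$
Such a path can be lengthened by appending the two terms $d,c$ any
number of times. We call this \textit{padding}.

For even $m\geq2$, we say that $E$ \textit{satisfies $\CL(m)$} in degree
$n$ if, whenever $(a,b)=(c,d)=\alpha$, there is an $\alpha$-path of
length $m$ from $a$ to $c$. By padding, $\CL(m)$ implies $\CL(m+2)$. We
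shall use three known cases.

\begin{prop}\label{prop:known}
Let $p$ be a prime, and let $E$ contain a primitive $p$-th root of
unity.
\begin{enumerate}
\item[1.] If $p=2$, then $E$ satisfies $\CL(2)$ in degree $p$.
\item[2.] If $E$ is the function field of a curve over an algebraically
closed field, then $E$ satisfies $\CL(2)$ in degree $p$.
\item[3.] If $E$ is a global field, then $E$ satisfies $\CL(4)$ in
degree $p$.
\end{enumerate}
\end{prop}

\begin{proof}
The first statement is the common slot theorem. In the second,
$\alpha=0$ by Tsen's theorem, and $a,0,c$ is a path. For the third we
may take $p$ odd. By \cite[Theorem 2.3]{Palaisti}, which follows
\cite{Tate} and \cite[Lemma 7.6.11]{GS}, there are $x,y\in E^*$ with
$$(a,b)=(x,b)=(x,y)=(c,y)=(c,d).$$
Then $a,b,x,y,c$ is a path.
\end{proof}

\subsection{The generic pair of presentations}

\begin{prop}\label{prop:lower}
Let $n=p$ be a prime, and let $k$ be a field with a primitive $p$-th
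root of unity. There are a finitely generated extension $F$ of $k$ and
$a,b,c,d\in F^*$ with $(a,b)=(c,d)$, such that the pair $a,b$ cannot be
transformed into $c,d$ by fewer than $p+1$ moves.
\end{prop}

\begin{proof}
Let $F_0=k(a,b,c,d)$ be a rational function field. The tensor product
$\Delta$ of the symbol algebras of $a,b$ and of $d,c$ is a division
algebra of degree $p^2$, as it is one over
$k((a))((b))((c))((d))$. Let $Y$ be its Severi-Brauer variety, of
dimension $p^2-1$, and let $F=F_0(Y)$. Then $(a,b)=(c,d)$ over $F$.

Suppose that $m$ moves suffice. By Proposition \ref{prop:symbols}, each
move multiplies one entry by the norm of an element of
$F[X]/(X^p-x)$, where $x$ is the other entry. This element has $p$
coordinates. Let $F_1\subset F$ be generated over $k(a,b)$ by all $mp$
coordinates. Every pair of the chain lies in $F_1$, and every move is a
move over $F_1$. Hence $F_1$ contains $F_0$, splits $\Delta$, and has
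transcendence degree at most $mp-2$ over $F_0$.

A point of $Y(F_1)\subset Y(F)$ is a rational map $Y\dashrightarrow Y$
whose image has dimension at most $mp-2$. By Karpenko's
incompressibility theorem \cite[Theorem 2.1]{Karpenko}, every rational
self-map of the Severi-Brauer variety of a division algebra of prime
power degree is dominant. So $mp-2\geq p^2-1$, and $m\geq p+1$.
\end{proof}

\subsection{Symbols over complete fields}

From here to the end of \S\ref{sec:local}, the degree $n=p$ is an odd
prime. Then $-1$ is a $p$-th power, so that $(x,x)=0$ and
\begin{equation}\label{eq:steinberg}
(z,\{1+z\})=0\qquad(z\in E^*,\ z\neq-1).
\end{equation}
In particular the symbol defines a homomorphism
$\Lambda^2H(E)\to\Br(E)$, where $H(E)$ is regarded as a vector space
over $\F_p$.

The next statement combines Hensel's lemma with Witt's description of
the Brauer group; see \cite{GS}.

\begin{prop}\label{prop:witt}
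Let $E$ be a complete discretely valued field with uniformizer $\pi$
and residue field $\kappa$ of characteristic different from $p$. Assume
that $E$ contains a primitive $p$-th root of unity.
\begin{enumerate}
\item[1.] The classes of units form a copy of $H(\kappa)$ in $H(E)$, and
$H(E)=H(\kappa)\oplus\F_p\pi$.
\item[2.] There is a natural injection $\Br(\kappa)[p]\to\Br(E)[p]$,
compatible with symbols of units. Every $\alpha\in\Br(E)[p]$ can be
written uniquely as $\beta+(\partial\alpha,\pi)$ with
$\beta\in\Br(\kappa)[p]$ and $\partial\alpha\in H(\kappa)$.
\end{enumerate}
\qed
\end{prop}

\begin{lem}\label{lem:rigid}
Let $E$ be an $r$-local field containing a primitive $p$-th root of
unity, with $p$ invertible in the last residue field. Then
$\Lambda^2H(E)\to\Br(E)$ is injective.
\end{lem}

\begin{proof}
If $r=0$, then $H(E)$ has dimension at most $1$. If $r\geq1$, then
$\Lambda^2H(E)=\Lambda^2H(\kappa)\oplus(H(\kappa)\wedge\pi)$, and we
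conclude by induction and Proposition \ref{prop:witt}.
\end{proof}

\begin{lem}\label{lem:complete}
Let $E$ and $\kappa$ be as in Proposition \ref{prop:witt}. If $\kappa$
satisfies $\CL(m)$ with $m\geq4$, then $E$ satisfies $\CL(m+4)$.
\end{lem}

\begin{proof}
Let $\alpha=(a,b)=(c,d)$. If $\alpha=0$ we use the path $a,0,c$, so
assume $\alpha\neq0$. Let $v:H(E)\to\F_p$ be induced by the valuation.

There is an $\alpha$-path $a,b',a'$ with $v(a')=0$. Indeed, if $v(a)=0$
we take $a,b,a$. Otherwise we choose $b'\in b+\F_pa$ with $v(b')\neq0$,
and then $a'\in a+\F_pb'$ with $v(a')=0$. In the same way there is a path
$c,d',c'$ with $v(c')=0$. It remains to join $a'$ to $c'$ by a path of
even length at most $m$. We have $\alpha=(a',b')=(c',d')$, and so
$$\partial\alpha=v(b')\,a'=v(d')\,c'.$$

Suppose that $\partial\alpha=0$. Since $\alpha\neq0$, both $a'$ and $c'$
are nonzero, so $v(b')=v(d')=0$. The equality $(a',b')=(c',d')$ then
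holds in $\Br(\kappa)$, and we lift a path of length $m$ from $\kappa$.

Suppose that $\partial\alpha\neq0$. Then $c'=\lambda a'$ with
$\lambda\in\F_p^*$, and
$$a',\quad b',\quad a'+b',\quad
(\lambda^{-1}-1)a'+\lambda^{-1}b',\quad \lambda a'$$
is an $\alpha$-path of length $4$.
\end{proof}

\section{Models of curves and their patches}\label{sec:patch}

Let $T$ be a complete discrete valuation ring with uniformizer
$\varpi$, and let $F$ be the function field of a curve over its
fraction field. A \textit{regular model} of $F$ is an integral regular
scheme $\X$, flat and projective over $T$, with function field $F$.
Given finitely many elements of $F^*$, there is a regular model on
which their divisors and the closed fiber are supported on a strict
normal crossings divisor; see \cite{Lipman} and \cite[\S9.2]{Liu}.

Let $\PP$ be a finite set of closed points of the closed fiber which
meets every component and contains every point where two components
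meet. Let $\UU$ be the set of connected components of the complement of
$\PP$ in the closed fiber. The following fields contain $F$.
\begin{itemize}
\item For $P\in\PP$, the field $F_P$ is the fraction field of the
completed local ring $\widehat R_P$ of $\X$ at $P$.
\item For $U\in\UU$, the field $F_U$ is the fraction field of the
$\varpi$-adic completion of the ring of elements of $F$ that are regular
at all points of $U$. It depends only on $U$.
\item For the generic point $\eta$ of $U$, the field $F_\eta$ is the
completion of $F$ at $\eta$. It contains $F_U$.
\item A \textit{branch} at $P$ is a height one prime $\wp$ of
$\widehat R_P$ containing $\varpi$. It lies on the closure of a unique
$U\in\UU$. The field $F_\wp$ is the completion of $F_P$ at $\wp$, and it
contains both $F_P$ and $F_U$.
\end{itemize}

We need the following results of Harbater, Hartmann and Krashen. The
first three are in \cite[Theorems 3.6 and 5.1]{HHK1} together with
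\cite[Proposition 3.3 and Corollary 3.4]{HHK2}. The last one is
\cite[Proposition 5.8]{HHK2}.

\begin{prop}\label{prop:patch}
Let $\xi$ range over $\PP\cup\UU$.
\begin{enumerate}
\item[1.] A family $f_\xi\in F_\xi$ comes from an element of $F$ if
$f_P=f_U$ in $F_\wp$ for every branch $\wp$ at $P$ on $U$.
\item[2.] For every family $w_\wp\in F_\wp^*$ there are
$w_\xi\in F_\xi^*$ such that $w_\wp=w_U/w_P$ for every branch $\wp$ at $P$
on $U$.
\item[3.] The map $\Br(F)\to\prod_\xi\Br(F_\xi)$ is injective.
\item[4.] Let $\eta$ be the generic point of a component of the closed
fiber. An $F$-variety with a point over $F_\eta$ has a point over $F_U$
for some nonempty affine open subset $U$ of that component which meets
no other component.
\end{enumerate}
\qed
\end{prop}

\begin{lem}\label{lem:glue}
A family of classes in the groups $H(F_\xi)$ which agree in every
$H(F_\wp)$ comes from a class in $H(F)$.
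\end{lem}

\begin{proof}
Choose representatives $f_\xi$, and write $f_P/f_U=w_\wp^p$ in $F_\wp$.
With $w_\xi$ as in part 2 of Proposition \ref{prop:patch}, the elements
$f_\xi w_\xi^p$ satisfy the condition of part 1.
\end{proof}

\section{Paths in a vector space}\label{sec:bend}

\subsection{Bendings}

Let $M$ be a vector space over $\F_p$, and let $a,b,c,d\in M$ satisfy
$a\wedge b=c\wedge d=\omega$. An \textit{$\omega$-path} is a sequence
$x_0,\dots,x_m$ in $M$ with $x_i\wedge x_{i+1}=(-1)^i\omega$. As before,
a path of even length from $a$ to $c$ is padded by appending $d,c$.

Let $z\in M$, and let $\nu_0,\dots,\nu_m\in\F_p$ satisfy
\begin{equation}\label{eq:bend}
\nu_0=\nu_m=0,\qquad
\nu_{i+1}x_i-\nu_ix_{i+1}\in\F_pz\quad(0\leq i<m).
\end{equation}
The sequence $x_i+\nu_iz$ is called a \textit{bending} of the path $x_i$.
The reason for condition \eqref{eq:bend} is the identity
\begin{equation}\label{eq:wedge}
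(x_i+\nu_iw)\wedge(x_{i+1}+\nu_{i+1}w)
=x_i\wedge x_{i+1}+(\nu_{i+1}x_i-\nu_ix_{i+1})\wedge w.
\end{equation}
Taking $w=z$, we see that a bending is again an $\omega$-path with the
same ends. It is undone by the bending with data $z,-\nu_i$, and it
extends by zeros to a bending of any padding. In \S\ref{sec:local} we
shall use \eqref{eq:wedge} with $w=\{1+z\}$.

\subsection{Walks on the projective line}

In this subsection we assume $\omega\neq0$. All $\omega$-paths from $a$
lie in the plane $V$ spanned by $a$ and $b$. Identify the projective
line of $V$ with $\F_p\cup\{\infty\}$, so that $s\in\F_p$ is the line
through $sa+b$, and $\infty$ is the line through $a$.

A \textit{walk} of length $m$ is a sequence $(s_0,\dots,s_m)$ of points
of this projective line with $s_i\neq s_{i+1}$. The lines through the
vectors of a path form a walk. Conversely, a walk with $s_0=\infty$
comes from exactly one $\omega$-path with $x_0=a$, since $x_i$ and the
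line $s_{i+1}$ determine $x_{i+1}$.

We use two kinds of operations on walks.
\begin{enumerate}
\item[(A)] If $s_i=s_j$ with $i<j$, apply to $s_i,\dots,s_j$ a unipotent
element of $\SL(V)$ fixing the point $s_i$.
\item[(B)] Replace a term $s_i$ by a \textit{backtrack} $s_i,s,s_i$, or
replace a backtrack by its first term.
\end{enumerate}
The unipotent elements fixing $\infty$ act by translations. Those fixing
$t\in\F_p$ act by translations in the coordinate $1/(s-t)$. Two walks
are \textit{$L$-equivalent} if they are joined by these operations
through walks of length at most $L$. Both operations can be carried out
inside any longer walk.

\begin{lem}\label{lem:walk}
Let $L$ be even, and let $x$ be an $\omega$-path of even length from $a$
to $c$. Let $x'$ be an $\omega$-path from $a$ whose walk is
$L$-equivalent to that of $x$. Then $x'$ has even length and ends at
$c$, and the paddings of $x$ and $x'$ to length $L$ are joined by
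bendings.
\end{lem}

\begin{proof}
It suffices to treat one operation.

In (A), let $z$ span the line $s_i$. The unipotent element has the form
$y\mapsto y+\phi(y)z$, where $\phi$ is a linear form on $V$ with
$\phi(z)=0$. We may assume $\phi\neq0$. Put $\nu_h=\phi(x_h)$ for
$i\leq h\leq j$, and $\nu_h=0$ otherwise. Then $\nu_i=\nu_j=0$, and every
vector $\nu_{h+1}x_h-\nu_hx_{h+1}$ lies in $\ker\phi=\F_pz$. So (A) is a
bending.

In (B), the longer path is obtained from the shorter path
$y_0,\dots,y_m$ by replacing $y_i$ by $y_i,u,y_i$, and the other vectors
do not change. Suppose $i<m$. As $y_i\wedge u=y_i\wedge y_{i+1}$, the
vectors $u$ and $y_{i+1}$ differ by a multiple of $y_i$. An operation (A)
therefore changes
$$y_i,\ u,\ y_i,\ y_{i+1}\qquad\text{into}\qquad
y_i,\ y_{i+1},\ y_i,\ y_{i+1}.$$
The result is the path $y$ with a backtrack inserted at $y_{i+1}$.
Repeating this, we move the backtrack to the end, where it reads
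$c,u,c$. One more operation (A) changes it into $c,d,c$. So the longer
path is joined by bendings to a padding of the shorter one.
\end{proof}

For $s\in\F_p^*$, the \textit{letter} $[s]$ is the walk
$(\infty,0,s,\infty)$. A \textit{word} is a concatenation of letters. By
a translation, any walk $(\infty,s,t,\infty)$ is $3$-equivalent to
$[t-s]$.

\begin{lem}\label{lem:two}
Let $s,u\in\F_p^*$, and put $\rho=s/u$.
\begin{enumerate}
\item[1.] If $\rho=-1$, then $[s][u]$ is $6$-equivalent to the empty
word.
\item[2.] If $\rho\neq-1$, then $[s][u]$ is $6$-equivalent to
$[\lambda s][\lambda u]$ for every $\lambda$ in the subgroup of $\F_p^*$
generated by $\rho$ and $1+\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $t=s+u$. Translating the second letter gives
$(\infty,0,s,\infty,s,t,\infty)$, and removing a backtrack gives
$$Q=(\infty,0,s,t,\infty).$$
If $t=0$, two more removals prove the first statement.

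Let $t\neq0$. Inserting a backtrack in $Q$ gives
$(\infty,0,s,t,0,t,\infty)$. To the subwalk $(0,s,t,0)$ we apply the
unipotent element fixing $0$ and sending $t$ to $\infty$. It sends $s$ to
$(s^{-1}-t^{-1})^{-1}=st/u$. We obtain
$$(\infty,0,st/u,\infty,0,t,\infty)=[(1+\rho)s]\,[(1+\rho)u].$$

Another insertion in $Q$ gives $(\infty,0,t,0,s,t,\infty)$. To the
subwalk $(t,0,s,t)$ we apply the unipotent element fixing $t$ and
sending $0$ to $\infty$. It sends $s$ to $t-ut/s$. After translating the
second half of the resulting walk, we obtain
$$[t]\,[ut/s]=[(1+\rho^{-1})s]\,[(1+\rho^{-1})u].$$

Both rescalings preserve $\rho$, so they can be iterated and inverted.
The elements $1+\rho$ and $1+\rho^{-1}$ generate the same group as $\rho$
and $1+\rho$.
\end{proof}

The next lemma is the counterpart of the vanishing of Steinberg's
symbols over a finite field.

\begin{lem}\label{lem:three}
Every word of three letters is $9$-equivalent to a single letter.
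\end{lem}

\begin{proof}
Consider all words $[s][u][v]$ that are $9$-equivalent to the given one,
and let $\mathcal O$ be the set of the corresponding pairs
$(\rho,\sigma)=(s/u,u/v)$. If some pair in $\mathcal O$ has an entry
$-1$, we conclude by part 1 of Lemma \ref{lem:two}. Suppose that this
never happens.

Apply part 2 of that lemma to the first two letters or to the last two.
It shows that with $(\rho,\sigma)$ the set $\mathcal O$ contains
$$(\rho,\rho^{j}\sigma),\qquad(\rho\sigma^{j},\sigma),\qquad
(\rho,(1+\rho)^j\sigma)\qquad(j\in\Z).$$
The first two transformations generate an action of $\SL_2(\Z)$, which
is transitive on the generating pairs of a finite cyclic group. So with
any pair, $\mathcal O$ contains every pair generating the same subgroup
of $\F_p^*$.

Let $G$ have maximal order among the subgroups generated by a pair in
$\mathcal O$, and let $g$ generate $G$. Let $h\in G$. Then
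$(h,g)\in\mathcal O$, so $h\neq-1$ and $(h,(1+h)^jg)\in\mathcal O$ for all
$j$. For a suitable $j$, the element $(1+h)^jg$ generates the cyclic
group $G'=\langle g,1+h\rangle$. Indeed, for each prime $q$ dividing
$|G'|$ we take $j\equiv1$ modulo $q$ if $g$ is a $q$-th power in $G'$, and
$j\equiv0$ otherwise. By maximality $G'=G$, that is, $1+h\in G$.

Starting from $h=1$, we find that $G$ contains $2,3,\dots,p-1$. This
contradicts $-1\notin G$.
\end{proof}

\subsection{Paths with the same ends}

We now allow $\omega$ to be zero.

\begin{prop}\label{prop:bend}
Let $m\geq6$ be even, and let $x$ and $x'$ be $\omega$-paths of length
$m$ from $a$ to $c$. Then their paddings to length $m+6$ are joined by a
finite sequence of bendings.
\end{prop}

\begin{proof}
Suppose first that $\omega=0$. If $0<i<m$ and $x_i\neq0$, both neighbors
of $x_i$ are multiples of $x_i$. Taking $z=x_i$, $\nu_i=-1$ and all other
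$\nu_h=0$ gives a bending that replaces $x_i$ by $0$. So both paths can
be bent into $a,0,\dots,0,c$.

Suppose now that $\omega\neq0$, and let $(s_0,\dots,s_m)$ be the walk of
$x$, with $s_0=\infty$. By Lemma \ref{lem:walk}, it is enough to show
that this walk is $(m+6)$-equivalent to a walk that depends only on
$a,b,c$.

We claim that for $1\leq i\leq m$ it is $(m+6)$-equivalent to a word
$W_i$ of at most $\min(2,i-1)$ letters, followed by
$$(\infty,s_i,\dots,s_m)\ \text{ if }s_i\neq\infty,\qquad
(s_i,\dots,s_m)\ \text{ if }s_i=\infty.$$
For $i=1$ we take the empty word. Let us pass from $i$ to $i+1$. If
$s_i=\infty$, nothing needs to be changed. If $s_{i+1}=\infty$, we remove
the backtrack $\infty,s_i,\infty$. Otherwise we insert the backtrack
$s_{i+1},\infty,s_{i+1}$ and translate, which appends the letter
$[s_{i+1}-s_i]$ to $W_i$. If $W_i$ has $j$ letters, the walk now has
length
$$3j+3+m-i\leq m+2j+2\leq m+6,$$
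because $i\geq j+1$ and $j\leq2$. If the new word has three letters, we
reduce it to one letter by Lemma \ref{lem:three}, without exceeding this
length. The claim follows.

Take $i=m$, and recall that the length of the walk is even. A direct
computation shows that the $\omega$-path from $a$ with walk $[t][1]$ is
\begin{equation}\label{eq:normal}
a,\quad b,\quad a+t^{-1}b,\quad -ta,\quad t^{-1}b,\quad -t(a+b),\quad
-t^{-1}a.
\end{equation}

If $s_m\neq\infty$, then $W_m$ is a single letter $[t]$, by parity. The
path consists of the first four terms of \eqref{eq:normal} followed by
$c$. Hence $t\,a\wedge c=\omega$, which determines $t$.

If $s_m=\infty$, then $W_m$ has zero or two letters. We append $[-1][1]$
by Lemma \ref{lem:two}, which gives a walk of length at most
$12\leq m+6$. If there are now four letters, we reduce the first three by
Lemma \ref{lem:three}. In either case we reach a word $[t][1]$. By
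\eqref{eq:normal} we have $c=-t^{-1}a$, which again determines $t$.
\end{proof}

\section{Bendings over a two-dimensional local ring}\label{sec:local}

Let $R$ be a complete regular local ring of dimension $2$, with regular
parameters $\pi,\delta$, residue field $\kappa$ and fraction field $E$.
Assume that $p$ is invertible in $R$ and that $R$ contains a primitive
$p$-th root of unity. For a height one prime $\q$, let $E_\q$ be the
completion of $E$ at $\q$. We write $E_\pi$ and $E_\delta$ when
$\q=(\pi)$ and $\q=(\delta)$.

Let $M\subset H(E)$ be the group of classes of \textit{monomials}
$u\pi^i\delta^j$, with $u\in R^*$ and $i,j\in\Z$. By Hensel's lemma,
$$M=H(\kappa)\oplus\F_p\pi\oplus\F_p\delta.$$
The residue field of $E_\pi$ is complete, with uniformizer $\delta$ and
residue field $\kappa$. Applying Proposition \ref{prop:witt} twice, we
see that $M\to H(E_\pi)$ is an isomorphism and that
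$\Br(\kappa)[p]\to\Br(E_\pi)$ is injective. The same holds for
$E_\delta$.

\begin{prop}\label{prop:node}
Let $\omega\in\Lambda^2M$ have image $\alpha\in\Br(E)$. Let $x$ and $x'$
be $\omega$-paths of length $L$ in $M$ which are joined by a finite
sequence of bendings. Then there is an $\alpha$-path $y$ of length $L$ in
$H(E)$, with the same ends, which is equal to $x$ in $H(E_\pi)$ and to
$x'$ in $H(E_\delta)$.
\end{prop}

\begin{proof}
Let $x=x^0,x^1,\dots,x^N=x'$ be the sequence of paths, with
$x^s_i=x^{s-1}_i+\nu^s_iz_s$. We may assume $N\geq1$. Represent each class
$z_s$ by a monomial
$$z_s=u_s\pi^{e_s}\delta^{-f_s},\qquad u_s\in R^*,\quad e_s,f_s>0.$$
The exponents may be changed by multiples of $p$, so we can arrange that
\begin{equation}\label{eq:slopes}
f_1/e_1>f_2/e_2>\dots>f_N/e_N.
\end{equation}
Define
$$y_i=x_i+\sum_{s=1}^N\nu^s_i\,\{1+z_s\}\ \in H(E).$$
The sequence $y$ has the same ends as $x$. In $H(E_\pi)$ every
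$\{1+z_s\}$ vanishes, so $y=x$ there. In $H(E_\delta)$ we have
$\{1+z_s\}=z_s+\{1+z_s^{-1}\}=z_s$, so $y=x'$ there. It remains to show
that the classes
$$\beta_i=(y_i,y_{i+1})-(-1)^i\alpha\ \in\Br(E)[p]$$
are zero. We have just seen that they vanish over $E_\pi$ and $E_\delta$.

Let $\q$ be any other height one prime. The normalization of $R/\q$ is a
complete discrete valuation ring, and its valuation $v$ satisfies
$v(\pi)>0$ and $v(\delta)>0$. Each $z_s$ is a unit at $\q$, and its
residue has valuation $v(z_s)=e_sv(\pi)-f_sv(\delta)$.

If $v(z_s)>0$, then $1+z_s$ is a unit at $\q$ whose residue is a $p$-th
power, so $\{1+z_s\}=0$ in $H(E_\q)$. If $v(z_s)<0$, the same argument
applied to $z_s^{-1}$ gives $\{1+z_s\}=z_s$ in $H(E_\q)$. By
\eqref{eq:slopes}, there is an index $s$ such that $v(z_t)<0$ for all
$t<s$ and $v(z_t)>0$ for all $t>s$. Therefore
$$y_i=x^{s-1}_i+\nu^s_i\,\{1+z_s\}\qquad\text{in }H(E_\q).$$
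By \eqref{eq:wedge}, over $E_\q$ we get
$$\beta_i=\bigl(\nu^s_{i+1}x^{s-1}_i-\nu^s_ix^{s-1}_{i+1},\
\{1+z_s\}\bigr).$$
The first entry is a multiple of $z_s$ by \eqref{eq:bend}. So this symbol
vanishes by \eqref{eq:steinberg}.

Thus $\beta_i$ is unramified at every height one prime of $R$. By purity
for regular rings of dimension $2$ \cite[\S7]{AG}, it comes from
$\Br(R)[p]$, which equals $\Br(\kappa)[p]$ because $R$ is complete. This
group injects into $\Br(E_\pi)$, where $\beta_i$ vanishes. Hence
$\beta_i=0$.
\end{proof}

The length of $y$ does not depend on the number $N$ of bendings. This is
why the bound in Theorem \ref{thm:main} does not depend on the degree.

\section{Paths, patches, and the chain lemma}

\begin{mainagain}
Let $n$ be squarefree, and let $K$ be an $r$-local field such that $n$
is invertible in the last residue field. Let $F$ be either
\begin{enumerate}
\item[1.] the function field of a curve over $K$, or
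\item[2.] the fraction field of $T[[X]]$, where $r\geq1$ and $T$ is the
valuation ring of $K$.
\end{enumerate}
Assume that $F$ contains a primitive $n$-th root of unity. If
$(a,b)=(c,d)$ in $\Br(F)$, then the pair $a,b$ can be transformed into
the pair $c,d$ by at most $10r+5$ moves.
\end{mainagain}

By \S\ref{subsec:paths}, it suffices to show that $F$ satisfies
$\CL(10r+4)$ in degree $n$. We write $\alpha=(a,b)=(c,d)$.

\begin{proof}[Proof of case 1 for an odd prime $n=p$]
We use induction on $r$. The case $r=0$ is contained in Proposition
\ref{prop:known}.

Let $r\geq1$, and put $m=10r-2$ and $L=m+6=10r+4$. Replacing $K$ by
$K(\zeta)\subset F$, we may assume that $\zeta$ lies in the valuation ring
$T$ of $K$. Let $k$ be the residue field of $T$. Choose a regular model
$\X$ on which the closed fiber and the divisors of $a,b,c,d$ are
supported on a strict normal crossings divisor.

We first construct paths along the components. Let $\eta$ be the generic
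point of a component of the closed fiber. The residue field of $F_\eta$
is the function field of a curve over the $(r-1)$-local field $k$, so it
satisfies $\CL(10r-6)$. By Lemma \ref{lem:complete}, there is an
$\alpha$-path $x^\eta$ of length $m$ from $a$ to $c$ over $F_\eta$. The map
$F^*\to H(F_\eta)$ is onto, so we may represent the terms of this path by
elements of $F^*$, the first being $a$ and the last $c$.

Apply part 4 of Proposition \ref{prop:patch} to a product of
Severi-Brauer varieties for the classes
$(x^\eta_i,x^\eta_{i+1})-(-1)^i\alpha\in\Br(F)$. It gives an affine open
subset $U_\eta$ of the component, meeting no other component, such that
$x^\eta$ is an $\alpha$-path over $F_{U_\eta}$. Let $y^{U_\eta}$ be its
padding to length $L$. Let $\UU$ be the set of all $U_\eta$, and let $\PP$
be the complement of their union in the closed fiber. These sets are as
in \S\ref{sec:patch}.

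We next construct paths at the points. Let $P\in\PP$. Choose regular
parameters $\pi,\delta$ of $\widehat R_P$ such that $a,b,c,d$ are
monomials, and such that the branches at $P$ are either $(\pi)$ alone, or
$(\pi)$ and $(\delta)$. Let $M\subset H(F_P)$ be the group of classes of
monomials, and put $\omega=a\wedge b\in\Lambda^2M$.

Let $\wp$ be a branch at $P$, lying on $U_\eta$. The map $M\to H(F_\wp)$ is
an isomorphism, by \S\ref{sec:local}. The residue field of $P$ is finite
over $k$, so $F_\wp$ is $(r+1)$-local. By Lemma \ref{lem:rigid}, the map
$\Lambda^2M\to\Br(F_\wp)$ is injective. It follows that
$c\wedge d=\omega$, and that the image of $x^\eta$ in $H(F_\wp)$ is an
$\omega$-path $x^\wp$ in $M$, of length $m$, from $a$ to $c$.

If $\wp$ is the only branch at $P$, let $y^P$ be the padding of $x^\wp$ to
length $L$. It is an $\alpha$-path over $F_P$, because $\omega$ maps to
$\alpha$ in $\Br(F_P)$. If there are two branches $\wp$ and $\wp'$, the
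paddings of $x^\wp$ and $x^{\wp'}$ to length $L$ are joined by bendings,
by Proposition \ref{prop:bend}. In this case we let $y^P$ be the
$\alpha$-path over $F_P$ given by Proposition \ref{prop:node}.

We now have an $\alpha$-path $y^\xi$ of length $L$ from $a$ to $c$ over
$F_\xi$, for every $\xi\in\PP\cup\UU$. These paths agree term by term in
every $H(F_\wp)$. By Lemma \ref{lem:glue}, there are $y_0,\dots,y_L$ in
$H(F)$ which induce them, and we may take $y_0=a$ and $y_L=c$. Each class
$(y_i,y_{i+1})-(-1)^i\alpha$ vanishes over every $F_\xi$, so it vanishes
over $F$ by part 3 of Proposition \ref{prop:patch}. Hence $y$ is an
$\alpha$-path over $F$.
\end{proof}

\begin{proof}[Proof of case 1 for squarefree $n$]
Let $p$ be a prime dividing $n$. By Proposition \ref{prop:symbols}, the
symbols of degree $p$ of $a,b$ and of $c,d$ are both equal to
$\frac np\alpha$. So there is an $\frac np\alpha$-path of length $10r+4$
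from $a$ to $c$ in $F^*/F^{*p}$. This was just proved for odd $p$, and it
follows from Proposition \ref{prop:known} for $p=2$.

Since $F^*/F^{*n}=\prod_{p\mid n}F^*/F^{*p}$, these paths define a single
sequence $y_i$ from $a$ to $c$ in $F^*/F^{*n}$. Each class
$(y_i,y_{i+1})-(-1)^i\alpha$ is killed by $n/p$ for every prime $p$
dividing $n$. These integers have greatest common divisor $1$, so the
class is zero.
\end{proof}

\begin{proof}[Proof of case 2]
Here $\zeta$ lies in $T$. By the Weierstrass preparation theorem, every
nonzero element of $T[[X]]$ is the product of a polynomial and an
element of $1+XT[[X]]$. The second factor is an $n$-th power. As paths
involve only classes modulo $n$-th powers, we may assume that
$a,b,c,d\in K(X)$.

A Severi-Brauer variety of the class $(a,b)-(c,d)\in\Br(K(X))$ has a
point over $F$. This point is a nonzero solution in $T[[X]]$ of a system
of homogeneous equations over $T[X]$. By Artin's approximation theorem
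\cite[Theorem 1.10]{Artin}, solutions in $T[[X]]$ can be approximated to
any order by solutions in the henselization of $T[X]$ at $(\varpi,X)$. So
there is a nonzero solution in a finite extension $F'$ of $K(X)$
contained in $F$, and $(a,b)=(c,d)$ holds over $F'$. Case 1 gives a path
of length $10r+4$ over $F'$, and its image is a path over $F$.
\end{proof}

\end{document}
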